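\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Algebraic Hardness of Maximum Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random graph $G(n,d/n)$ has independent sets of size about $(2\log d/d)n$, and known efficient algorithms reach only half of this. The main evidence for a barrier consists of lower bounds against stable algorithms, such as local algorithms and low-degree polynomials. The same evidence wrongly predicts that random linear equations are hard. We prove a sharp lower bound for a class that contains Gaussian elimination. An algorithm in this class alternates, any constant number of times, between local computation and drawing a random solution to a sparse system of independent linear equations over a finite field, subject to arbitrarily small noise. Such algorithms solve problems that no local algorithm can. We show that they nevertheless reach independent sets of size $(1+o_d(1))(\log d/d)n$ and no more. The proof does not use the overlap gap property.
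\end{abstract}

\section{Introduction}

Let $G(n,d/n)$ be the Erd\H{o}s--R\'enyi graph of average degree $d$, where $d$ is a large constant and $n\to\infty$. Its largest independent set has size $(2+o_d(1))\frac{\log d}{d}n$~\cite{Fri}, and the greedy algorithm finds one of half that size. Whether a polynomial-time algorithm can do better is a question going back to Karp~\cite{Kar}.

There is a substantial body of evidence that the answer is no. Rahman and Vir\'ag~\cite{RV}, sharpening a result of Gamarnik and Sudan~\cite{GS}, proved that local algorithms are half-optimal. Wein~\cite{Wei}, sharpening~\cite{GJW}, proved the same for low-degree polynomials. Huang and Sellke~\cite{HS25} then showed that polynomials of degree $o(n)$ succeed with probability $o(1)$. There are related bounds for shallow quantum circuits~\cite{FGG}, for hypergraphs~\cite{DW} and for induced matchings~\cite{DKMMW}. The proofs for local algorithms, polynomials and circuits share one plan. Large independent sets satisfy an \emph{overlap gap property} (OGP), which obstructs every \emph{stable} algorithm, meaning one whose output changes little when its input changes little.

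This evidence has a well-known weakness. Random systems of sparse linear equations over $\FF_2$ (XORSAT) also satisfy the OGP, and Gaussian elimination solves them; see~\cite{Gam,HS25}, and~\cite{LS} for a different kind of exception. So stability arguments cannot tell a real barrier from one that linear algebra removes. The independent set problem has no visible linear structure, but an algorithm is free to design an auxiliary linear system and read its answer from the solution. There is even a reason to try. The greedy algorithm loses a factor of two because it makes its choices in order, so that early vertices face few constraints and late vertices face many. Elimination can satisfy constraints that depend on each other cyclically.

We show that this does not help. Lower bounds against linear-algebraic relaxations are known for worst-case promise problems and for refuting random instances~\cite{CZ,CNP}. To our knowledge, ours is the first sharp lower bound for a random search problem against a class that contains both local algorithms and Gaussian elimination.

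\subsection{Main Results}

Each vertex carries a \emph{mark}, which is initially an independent uniform \emph{seed} from $[0,1]$. A \emph{local rule} of radius $r$ is a measurable function of the isomorphism class of the marked radius-$r$ neighborhood of a vertex.

\begin{definition}\label{def:alg}
An \emph{algebraic algorithm} has constant parameters $R\ge0$, $r,s\ge1$ and $\nu\in(0,1)$, and finite fields $\FF^{(1)},\dots,\FF^{(R)}$. It runs for $R$ rounds. In round $i$, each vertex receives $s$ new variables over $\FF^{(i)}$. It uses a local rule to write at most $s$ affine equations in the new variables of the vertices within distance $r$. Then:
\begin{enumerate}
\item[(i)] equations are removed, by any method, until the left-hand sides are linearly independent;
\item[(ii)] each remaining equation is discarded independently with probability $\nu$;
\item[(iii)] a uniformly random solution of the surviving equations is drawn, and each vertex appends the values of its variables to its mark.
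\end{enumerate}
Finally, a local rule selects some vertices, and the output consists of the selected vertices with no selected neighbor. The algorithm is \emph{nondegenerate} on $G(n,d/n)$ if in every round the expected number of equations removed in step~(i) is $o(n)$.
\end{definition}

The case $R=0$ gives the local algorithms. For $R\ge1$, step~(iii) is a global computation, carried out by Gaussian elimination. The coefficients and right-hand sides in a round may be arbitrary nonlinear local functions of the graph, the seeds and all earlier solutions.

\begin{theorem}[Impossibility]\label{thm:lower}
For every $\eps>0$ there is $d^*$ such that the following holds for all $d\ge d^*$. With probability $1-o(1)$, any nondegenerate algebraic algorithm on $G(n,d/n)$ outputs a set of size at most $(1+\eps)\frac{\log d}{d}n$.
\end{theorem}

The threshold $d^*$ does not depend on the algorithm. In particular $R$, $r$, $s$, $1/\nu$ and the field sizes may be arbitrarily large compared with $d$. The matching positive result is due to Rahman and Vir\'ag.

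\begin{theorem}[Achievability]\label{thm:upper}
For every $\eps>0$ and all large $d$, some algebraic algorithm with $R=0$ outputs a set of size at least $(1-\eps)\frac{\log d}{d}n$ with probability $1-o(1)$.
\end{theorem}

Elimination does add power on the same input. Use the seeds to call each vertex a \emph{check} with probability $1/10$ and a \emph{variable} otherwise. Each check with at least $k$ variable neighbors picks $k$ of them uniformly, picks a uniform bit, and asks that their sum over $\FF_2$ equal that bit. For this task the final local rule assigns a bit to each variable.

\begin{proposition}[Separation]\label{prop:sep}
There are $k$ and $\delta_0>0$ such that for all large $d$, with probability $1-o(1)$: \emph{(a)} for any $\nu$, a nondegenerate algorithm with $R=1$ satisfies a $1-\nu-o(1)$ fraction of these equations; \emph{(b)} any algorithm with $R=0$ satisfies at most a $1-\delta_0+o(1)$ fraction.
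\end{proposition}

\begin{remark}
Some convention for choosing the solution in step~(iii) is necessary. Otherwise a solver given the empty system could return a maximum independent set. Nondegeneracy says that, apart from $o(n)$ equations, the system is solvable whatever its right-hand side. This is the regime in which elimination solves random XORSAT. The noise in step~(ii) is used only in Lemma~\ref{lem:limit}, to identify the local law of the solution.
\end{remark}

\begin{remark}
Theorem~\ref{thm:lower} does not rule out all polynomial-time algorithms, which would require proving $\mathsf P\ne\mathsf{NP}$. It also does not subsume~\cite{Wei,HS25}, since Definition~\ref{def:alg} does not include polynomials of growing degree. It addresses the standard counterexample to the reasoning behind those results.
\end{remark}

\subsection{Proof Techniques}

Since algebraic algorithms overcome the OGP in Proposition~\ref{prop:sep}, we need an argument of another kind. It takes place on the limiting Galton--Watson tree and has two parts.

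\emph{Linear systems can be revealed gradually.} Attach to each vertex a finite space of linear forms in the variables. Independence of the equations implies that the total dimension shared across edges is at most the total dimension at vertices (Lemma~\ref{lem:sparse}). We use this to shrink the spaces repeatedly, halving their average dimension each time. Read from the bottom up, the result is a \emph{ladder}: a filtration at each vertex in which the news arriving from different neighbors is $K$-wise independent. Linearity is essential here, because two subspaces are conditionally independent given their intersection. The ladder supplies an order of events even when the equations admit none.

\emph{Any process with a ladder is half-optimal.} Let the output have density $\alpha$, and follow the conditional probability that a vertex ends up in it. Call an output vertex \emph{early} or \emph{late} according to when this probability first exceeds a small constant, with the cutoff chosen so that almost all are early. Early vertices cannot make room for late ones. At first the late ones are hard to predict, and afterwards the early ones have almost no entropy left. So a late vertex must itself avoid all the early ones. That costs about $\alpha d$ nats, and it has only about $\log(1/\alpha)$ to spend. Hence $\alpha d\lesssim\log d$. For $R=0$ this gives a new proof of the upper bound in~\cite{RV}.

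Several ingredients have precedents. Lemma~\ref{lem:sparse} is a linear analogue of the edge--vertex entropy inequality~\cite{Bow,BS}, and the supermodular quantity we optimize is close to Friedman's excess of a sheaf on a graph~\cite{Frd}. The common information property of subspaces underlies linear rank inequalities~\cite{HRSV}. Perturbing a linear system to remove unwanted relations is in the spirit of~\cite{ACGM}. Following an algorithm through a filtration is suggested by the branching OGP~\cite{HS22}, and moment bounds under limited independence go back at least to~\cite{SSS}.

\subsection{Extensions and Future Directions}

Applying Theorem~\ref{thm:lower} to each color class shows that a nondegenerate algebraic algorithm needs at least $(1-o_d(1))d/\log d$ colors to color $G(n,d/n)$, twice the chromatic number. We leave open the case of systems with $\Omega(n)$ redundant equations, the case $\nu=0$, and equations over rings such as $\mathbb Z/4\mathbb Z$. A further goal is a single theorem covering both elimination and polynomials of growing degree.

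\subsection*{Notation}

Logarithms are natural. The notation $o(\cdot)$ refers to $n\to\infty$ with everything else fixed, and $o_d(1)$ refers to $d\to\infty$. We write $v\sim u$ for adjacency. The Poisson Galton--Watson tree of mean $d$ is $\mathrm{PGW}(d)$, and its root is $o$.

\section{Proof of Impossibility}

Fix $d$ and a nondegenerate algebraic algorithm.

\subsection{Passing to the Tree}

We extend each seed by independent variables, hidden from the algorithm, that decide the discarding in step~(ii). Let $\omega_0$ be $\mathrm{PGW}(d)$ with independent extended seeds. Given $\omega_{i-1}$, the local rules and hidden variables determine an infinite system of surviving equations, with step~(i) omitted. Its solution set is a coset of a compact group. We obtain $\omega_i$ by appending a solution drawn from Haar measure.

\begin{lemma}\label{lem:limit}
Almost surely every finite set of round-$i$ equations on the tree is linearly independent, so $\omega_i$ is well defined. For each $m$, the marked $m$-neighborhoods of two independent uniform vertices of $G(n,d/n)$ after round $i$ converge in total variation to two independent copies of the $m$-neighborhood of $o$ in $\omega_i$.
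\end{lemma}

\begin{proof}
For $i=0$ this is standard. Assume it for $i-1$. A dependent set of equations near $o$ would appear near a positive fraction of the vertices of $G(n,d/n)$. Step~(i) would then remove $\Omega(n)$ equations, contrary to nondegeneracy. Also, with probability $1-o(1)$, no removed equation lies within a fixed distance of the two sampled vertices.

Let $\Gamma$ be the set of round-$i$ variables within distance $m$ of the sampled vertices. A uniform solution is uniform on $\Gamma$ subject to the relations on $\Gamma$ that the surviving equations imply. After step~(i), each linear form on $\Gamma$ is a combination of left-hand sides in at most one way. Every equation in this combination is linked to $\Gamma$ by a chain of equations of the combination in which consecutive ones share a variable, since otherwise a nonempty subcombination would vanish. So if the combination uses an equation written beyond distance $m+2rj$, it has more than $j$ terms. It then survives step~(ii) with probability at most $(1-\nu)^j$.

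The number of forms on $\Gamma$ is bounded in probability. Hence, except with probability tending to $0$ as $n\to\infty$ and then $j\to\infty$, the relations on $\Gamma$ are those implied by the surviving equations within distance $m+2rj$. The same holds on the tree as $j\to\infty$, where every implied relation is a finite combination. The truncated systems converge in total variation by the inductive hypothesis.
\end{proof}

Let $x_v\in\{0,1\}$ indicate that $v$ is in the output on the tree. Then $x_ux_v=0$ whenever $u\sim v$. By Lemma~\ref{lem:limit} and Chebyshev's inequality, the output on $G(n,d/n)$ has size $(\E x_o+o(1))n$ with probability $1-o(1)$. It remains to bound $\E x_o$.

All constructions below are measurable and commute with isomorphisms. The seeds are distinct, so arbitrary choices can be made in this way. A \emph{vertex function} is a bounded function $f_u$ of $\omega_R$ and a vertex $u$. We write $\E f=\E f_o$ and $\|f\|^2=\E f_o^2$. The law of the tree seen from a directed edge $(u,v)$ is defined by
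\[
d\,\Eh[g(u,v)]=\E\sum_{v\sim o}g(o,v).
\]
Local limits of finite graphs are unimodular~\cite{AL}, so $\Eh$ is invariant under exchanging $u$ and $v$. Let $\cG_i$ be the $\sigma$-field generated by $\omega_i$.

\subsection{Ladders}

Set $K=2\lceil(\log d)^{3/2}\rceil$, and assume $K\ge4$.

\begin{definition}\label{def:ladder}
A \emph{ladder} consists of $\sigma$-fields $\cF_0(u)\subseteq\dots\subseteq\cF_T(u)$ at each vertex, all of which determine $\deg u$, and $\sigma$-fields $\cE_t=\cE_t(uv)=\cE_t(vu)$ and $\cP_t(v,u)$ on each edge. On the directed edge $(u,v)$ write $\cP_t=\cP_t(v,u)$ and $\cQ_t=\cP_t(u,v)$. We require
\[
\cE_t\subseteq\cF_t(u)\cap\cF_t(v),\qquad \cE_t\subseteq\cP_t\subseteq\cF_t(v)\cap\cE_{t+1},
\]
together with (L1)--(L3) below. For a vertex function $f$, put $f^t_u=\E[f_u\mid\cF_t(u)]$ and $\Delta_tf=f^{t+1}-f^t$. For vertex functions $y,z$ and a step $t$, put
\begin{equation}\label{eq:proj}
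\begin{aligned}
a&=\Eh[y_u\mid\cE_t],& a_Q&=\Eh[y_u\mid\cQ_t],& a'&=\Eh[y_u\mid\cE_{t+1}],\\
b&=\Eh[z_v\mid\cE_t],& b_P&=\Eh[z_v\mid\cP_t],& b'&=\Eh[z_v\mid\cE_{t+1}].
\end{aligned}
\end{equation}
\begin{enumerate}
\item[(L1)] Given $\cE_t$, the $\sigma$-fields $\cF_t(u)$ and $\cF_t(v)$ are independent.
\item[(L2)] Given $\cF_t(u)$, the $\sigma$-fields $\cP_t(v,u)$ for $v\sim u$ are $K$-wise independent.
\item[(L3)] For all $y,z$ and every $(\cP_t\vee\cQ_t)$-measurable $w$ with $|w|\le1$,
\[
d\,\bigl|\Eh[w\,(a'-a_Q)(b'-b_P)]\bigr|\le50\sqrt K\,\|\Delta_ty\|\,\|\Delta_tz\|.
\]
\end{enumerate}
\end{definition}

One can think of $\cF_t(u)$ as what $u$ knows at time $t$, and of $\cP_t(v,u)$ as the part of $v$'s knowledge that reaches $u$ in the next step. Property (L3) limits the effect of what two neighbors learn simultaneously.

\begin{proposition}\label{prop:ladder}
Fix $0\le i\le R$, $\delta>0$ and finitely many vertex functions $f$. There is a ladder with $\cF_T(o)\subseteq\cG_i$ and $\|f^T-\E[f\mid\cG_i]\|\le\delta$ for each $f$. If $i=0$ then $\cE_0$ is trivial. If $i\ge1$ then $\cG_{i-1}\subseteq\cE_0$, and these two $\sigma$-fields coincide on an event in $\cG_{i-1}$ of $\Eh$-probability at least $1-\delta$.
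\end{proposition}

\begin{proof}[Proof for $i=0$]
Let $\cF_t(u)$ record the degrees and seeds of all vertices within distance $t$ of $u$. Under $\Eh$, deleting the edge $uv$ leaves two independent $\mathrm{PGW}(d)$ trees. Let $\cT_t(u)$ record the seeds and numbers of children down to depth $t$ in the tree at $u$, with $\cT_{-1}(u)$ trivial. Define $\cT_t(v)$ likewise. Then $\cF_t(u)=\cT_t(u)\vee\cT_{t-1}(v)$. Take $\cE_t=\cT_{t-1}(u)\vee\cT_{t-1}(v)$ and $\cP_t=\cF_t(v)$.

Properties (L1) and (L2) follow from the independence of distinct branches. As $v$ ranges over the neighbors of $u$, the variables $a'-a_Q$ are mutually orthogonal projections of $\Delta_ty_u$. So $d\,\Eh(a'-a_Q)^2\le\|\Delta_ty\|^2$, and similarly for $z$. Cauchy--Schwarz gives (L3). By martingale convergence any large $T$ works.
\end{proof}

\subsection{Ladders for Linear Systems}

Fix $i\ge1$ and write $\omega=\omega_{i-1}$. A \emph{form} is a finite linear combination of round-$i$ variables. Let $\cV$ be the space of forms modulo the left-hand sides of the surviving equations. An element of $\cV$ defines a function on the solution set, up to an additive constant. Given $\omega$, linearly independent elements of $\cV$ take independent uniform values. So square-integrable functions of the solution have Fourier expansions indexed by $\cV$, and conditioning on a subspace keeps exactly the terms indexed by that subspace. In particular, two subspaces are conditionally independent given their intersection.

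Let $V_m(v)\subseteq\cV$ be spanned by the variables within distance $m$ of $v$. An \emph{assignment} $U$ gives each vertex a subspace $U(v)\subseteq V_m(v)$ depending only on $\omega$, for some constant $m$. Sums, intersections and inclusions of assignments are taken vertex by vertex. Define
\[
D(U)=\E\dim U(o),\qquad S(U)=\frac12\,\E\sum_{v\sim o}\dim\bigl(U(o)\cap U(v)\bigr).
\]
Both are finite, because ball sizes in $\mathrm{PGW}(d)$ have all moments.

\begin{lemma}\label{lem:sparse}
Every assignment satisfies $S(U)\le D(U)$.
\end{lemma}

\begin{proof}
Lift each $U(v)$ isomorphically to a space of forms in the variables within distance $m$ of $v$. Given $\delta>0$, some rule of finite radius outputs a space of such forms and agrees with this lift with probability at least $1-\delta$. Apply that rule on $G(n,d/n)$, and call its output $\tilde U(v)$.

Let $\ell\ge2(m+r+1)$. For an edge $e=uv$, with an arbitrary orientation, let $Z_e$ be the space of pairs $(g,h)\in\tilde U(u)\times\tilde U(v)$ such that $g-h$ is a combination of surviving left-hand sides written within distance $\ell$ of $e$. Call $e$ \emph{good} if its $10\ell$-neighborhood is a tree, and no nonzero element of $\tilde U(u)$ or $\tilde U(v)$ is a combination of surviving left-hand sides written in that neighborhood. We claim that
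\begin{equation}\label{eq:count}
\sum_{e\text{ good}}\dim Z_e\le\sum_v\dim\tilde U(v).
\end{equation}
To deduce the lemma, take expectations, divide by $n$, and let $n\to\infty$, then $\ell\to\infty$, then $\delta\to0$. Here we use Lemma~\ref{lem:limit}, with Fatou's lemma on the left. On the right, $\dim\tilde U(v)$ is at most $s$ times the size of the $m$-ball.

Let $\partial:\bigoplus_{e\text{ good}}Z_e\to\bigoplus_v\tilde U(v)$ send $(g,h)\in Z_{uv}$ to $g$ at $u$ and $-h$ at $v$. We show that $\partial$ is injective, which gives~\eqref{eq:count}. Suppose $\partial$ kills $(g_e,h_e)_e$. Let $\rho_e$ be the formal combination of equations with left-hand side $g_e-h_e$. Then $\sum_e\rho_e$ has left-hand side zero. The equations are independent, so each has total coefficient zero in $\sum_e\rho_e$.

Fix a good edge $e_0=uv$. Let $B$ be the set of vertices on $u$'s side of $e_0$ within distance $5\ell$ of $u$. Let $\sigma$ be the sum of $\rho_e$ over the good edges inside $B$. Since $\partial$ vanishes at each vertex of $B$, the left-hand side of $\sigma$ is $-g_{e_0}$ plus a form supported at distance at least $4\ell$ from $u$.

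Consider an equation written at distance strictly between $\ell+1$ and $4\ell-1$ from $u$. The edges $e$ for which $\rho_e$ can involve it are either all inside $B$ or all outside $B$. Either way its coefficient in $\sigma$ is zero. So $\sigma$ splits into an inner part, involving only variables within distance $2\ell$ of $u$, and an outer part, involving only variables beyond distance $3\ell$. The inner part must have left-hand side $-g_{e_0}$. As $e_0$ is good, $g_{e_0}=0$, and then also $h_{e_0}=0$.
\end{proof}

For an integer $q\ge2$ let $\Phi_q(U)=(1+1/q)D(U)-S(U)$. Since $D$ is modular and $S$ is supermodular,
\begin{equation}\label{eq:submod}
\Phi_q(U+Z)+\Phi_q(U\cap Z)\le\Phi_q(U)+\Phi_q(Z).
\end{equation}
Say that $U\subseteq U'$ is \emph{$q$-closed in $U'$} if $\Phi_q(U)\le\Phi_q(Z)$ whenever $U\subseteq Z\subseteq U'$. This implies that $U$ is $q'$-closed for $2\le q'\le q$. By Lemma~\ref{lem:sparse}, the zero assignment is $q$-closed for every $q$.

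\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item[(a)] If $U$ is $q$-closed in $U'$, then almost surely, for every $u$, any $q$ of the spaces $U(v)\cap U'(u)$ with $v\sim u$ are linearly independent modulo $U(u)$.
\item[(b)] If $U$ is $q$-closed in $U'$ and $U'$ is $q$-closed in $U''$, then $U$ is $q$-closed in $U''$.
\item[(c)] If $C\subseteq U'$, there is $U\supseteq C$ that is $q$-closed in $U'$ and has $\Phi_q(U)\le\Phi_q(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose the conclusion fails at $u$. Then there are $j\le q$ distinct neighbors $v_1,\dots,v_j$ and elements $\chi_l\in(U(v_l)\cap U'(u))\setminus U(u)$ whose sum lies in $U(u)$. Adding them to $U(u)$ raises its dimension by at most $j-1$, and enlarges the intersection on each of the $j$ edges. Do this at all such vertices at once. If both endpoints of an edge contribute an element, the intersection gains two dimensions, since one element lies in $U(v)\setminus U(u)$ and the other in $U(u)\setminus U(v)$. Because $(1+1/q)(j-1)<j$, this strictly decreases $\Phi_q$ unless the failure has probability zero.

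(b) If $U\subseteq Z\subseteq U''$, then~\eqref{eq:submod} gives
\[
\Phi_q(Z)\ge\Phi_q(Z\cap U')+\Phi_q(Z+U')-\Phi_q(U')\ge\Phi_q(U).
\]

(c) It suffices to show that the infimum $\mu$ of $\Phi_q$ between $C$ and $U'$ is attained. Choose $Z_j$ with $\Phi_q(Z_j)\le\mu+2^{-j}$. By~\eqref{eq:submod}, $\Phi_q(Z_j+\dots+Z_l)\le\mu+2^{1-j}$. Monotone sequences of subspaces of $U'(v)$ stabilize. So by dominated convergence $U=\bigcap_j\sum_{l\ge j}Z_l$ attains $\mu$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Let $O$ be $2q$-closed in $U'$. Then there is $U\supseteq O$, $q$-closed in $U'$, such that
\[
D(U)-D(O)\le\tfrac12\bigl(D(U')-D(O)\bigr),
\]
and each $\chi\in U'(u)\setminus U(u)$ lies in $(U'(u)\cap U'(v))+O(u)$ for fewer than $16q$ neighbors $v$ of $u$.
\end{lemma}

\begin{proof}
Write $W_v=U'(u)\cap U'(v)$ and $h=D(U')-D(O)$. Call $\chi$ \emph{heavy} at $u$ if it lies in at least $16q$ of the spaces $W_v+O(u)$. Let $C(u)$ be spanned by $O(u)$ and the heavy elements, and choose a basis of $C(u)/O(u)$ consisting of heavy elements. The space $W_v+O(u)$ contains at most $\dim W_v-\dim(O(u)\cap O(v))$ members of this basis. Double counting gives
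\[
D(C)-D(O)\le\frac{2\,(S(U')-S(O))}{16q}\le\frac{5h}{32q},
\]
where we used $S(U')-S(O)\le(1+\frac1{2q})h\le\frac54h$. Take $U$ from Lemma~\ref{lem:closed}(c). Since $O$ is $2q$-closed,
\[
\frac{D(U)-D(O)}{2q}\le\Phi_q(U)-\Phi_q(O)\le\Phi_q(C)-\Phi_q(O)\le\frac32\bigl(D(C)-D(O)\bigr).
\]
Thus $D(U)-D(O)\le15h/32$. The last assertion holds because $U(u)$ contains every heavy element.
\end{proof}

The next lemma is the source of the square root in (L3). A bound linear in $K$ would be too weak, because we will need $K\gg\log d$.

\begin{lemma}[Orientation]\label{lem:orient}
Let $U$ be $K$-closed in $U'$. For an edge $uv$ put $W=U'(u)\cap U'(v)$, $P=U(v)\cap W$ and $Q=U(u)\cap W$. Each coset of $P+Q$ in $W$ can be declared to point to $u$, to $v$ or to both, so that every $\chi\in U'(u)\setminus U(u)$ lies in at most $32$ cosets pointing to $u$, counted over all edges at $u$.
\end{lemma}

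\begin{proof}
Let the zero coset point both ways. If $\chi$ lay in the zero coset on two edges, then $\chi\equiv p_1\equiv p_2$ modulo $U(u)$, with $p_1,p_2$ in the two spaces $P$. Lemma~\ref{lem:closed}(a) would give $\chi\in U(u)$. So zero cosets contribute at most one to the count.

Set $U^0=U'$, and obtain $U^{j+1}$ from $U^j$ by Lemma~\ref{lem:descent} with $O=U$ and $q=2$. This is allowed since $K\ge4$. Each $U^j$ is $2$-closed in $U'$ by Lemma~\ref{lem:closed}(b). Almost surely $U^j(u)=U(u)$ for large $j$. Write $W^j=U^j(u)\cap U^j(v)$.

For a nonzero coset $c$, let $j(c)$ be the largest $j$ such that $c$ meets $W^j$. Let $c$ point to $u$ if it misses $U^{j(c)+1}(u)$, and likewise for $v$. It points somewhere. Indeed, suppose $\chi_u,\chi_v\in c$ lie in $U^{j(c)+1}(u)$ and $U^{j(c)+1}(v)$ respectively, and write $\chi_u-\chi_v=p+p'$ with $p\in P$ and $p'\in Q$. Then $\chi_u-p'=\chi_v+p$ lies in $c\cap W^{j(c)+1}$, a contradiction.

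Now suppose $\chi$ lies in nonzero cosets $c_1,\dots,c_N$ pointing to $u$, on edges $uv_1,\dots,uv_N$, with $N\ge2$. Let $j=\min_lj(c_l)$. Then $\chi\notin U^{j+1}(u)$. For each $l$ we can write
\[
\chi=w_l+p_l+p_l',\qquad w_l\in W^j_{uv_l},\quad p_l\in U(v_l)\cap U'(u),\quad p'_l\in U(u).
\]
All the $p_l$ are congruent to $\chi$, and hence to each other, modulo $U^j(u)$. By Lemma~\ref{lem:closed}(a) applied to $U^j$, they all lie in $U^j(u)$. So $p_l\in W^j_{uv_l}$, and $\chi\in W^j_{uv_l}+U(u)$ for every $l$. Lemma~\ref{lem:descent} now gives $N<32$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder} for $i\ge1$]
By martingale convergence, conditioning on $\omega$ and $V_m(o)$ approximates each $\E[f\mid\cG_i]$ to within $\delta$ once $m$ is large. Starting from $V_m$, apply Lemma~\ref{lem:descent} repeatedly with $O=0$ and $q=K$. This gives $V_m=U_T\supseteq\dots\supseteq U_0$, where $U_t$ is $K$-closed in $U_{t+1}$ and $D(U_0)\le2^{-T}D(V_m)$. For large $T$ we have $U_0(u)=0$ with $\Eh$-probability at least $1-\delta$.

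Let $\cF_t(u)$, $\cE_t$ and $\cP_t$ be generated by $\omega$ together with $U_t(u)$, $U_t(u)\cap U_t(v)$ and $U_t(v)\cap U_{t+1}(u)$ respectively. Then (L1) holds for any subspaces, and (L2) is Lemma~\ref{lem:closed}(a).

For (L3), use the notation of Lemma~\ref{lem:orient} with $U=U_t$ and $U'=U_{t+1}$. Given $\omega$, the variable $A=a'-a_Q$ is the part of the Fourier expansion of $\Delta_ty_u$ indexed by $W$. Likewise $B=b'-b_P$ is the part of $\Delta_tz_v$ indexed by $W$. Split them as $\sum_cA_c$ and $\sum_cB_c$ according to cosets of $P+Q$. Multiplication by $w$ preserves each coset, and $A_{-c}=\overline{A_c}$ because $A$ is real. Hence, with $|\cdot|_\omega$ the conditional $L^2$ norm,
\[
\bigl|\Eh[wAB\mid\omega]\bigr|\le\sum_c|A_c|_\omega|B_c|_\omega.
\]
Lemma~\ref{lem:orient} gives $d\,\Eh\sum_{c\text{ pointing to }u}|A_c|_\omega^2\le32\|\Delta_ty\|^2$. Lemma~\ref{lem:descent}, applied at $v$, gives $d\,\Eh\sum_c|B_c|_\omega^2\le16K\|\Delta_tz\|^2$. By Cauchy--Schwarz, the cosets pointing to $u$ contribute at most $\sqrt{512K}\,\|\Delta_ty\|\|\Delta_tz\|$. The same holds for those pointing to $v$, and $2\sqrt{512}<50$.
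\end{proof}

\subsection{The Cost of One Step}

We first extend the Gibbs variational inequality to $K$-wise independent variables.

\begin{lemma}\label{lem:gibbs}
For all $\beta,c>0$ there is $C$ with the following property. Let $K$ be even, and let $X_1,\dots,X_N$ be $K$-wise independent with $|X_j|\le\beta$ and $\E e^{X_j}\le1-c\,\E X_j^2$. Let $g$ be a random variable with $0\le g\le e^\Lambda$ and $\E g=1$. If $K\ge C(\Lambda+1)$, then
\[
\E\Bigl[g\sum_jX_j\Bigr]\le\E[g\log g].
\]
\end{lemma}

\begin{proof}
Put $q_j=1-\E e^{X_j}$ and $V=\sum_jq_j$. The hypotheses give $\E X_j^2+|\E X_j|=O_{\beta,c}(q_j)$, so we may assume $V>0$. For $\theta\in(0,1]$ let $Y=\theta\sum_jX_j+\theta V$. Write $\E^*$ for expectation when the $X_j$ are made fully independent. It agrees with $\E$ on polynomials in $Y$ of degree at most $K$.

By convexity $\E e^{\theta X_j}\le1-\theta q_j$, so $\E^*e^Y\le1$. By Taylor expansion, $\E^*e^{\pm8Y}\le e^{C_1\theta V}$ for some $C_1=C_1(\beta,c)$. Take $\theta=\min\{1,K/(C_1V)\}$. Then
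\[
\frac{\E Y^K}{K!}\le8^{-K}\bigl(\E^*\cosh(8Y)-1\bigr)\le8^{-K}C_1\theta Ve^K\le C_1\theta Ve^{-K}.
\]

Let $p(\xi)=\sum_{j<K}\xi^j/j!+e^\Lambda\xi^K/K!$. For $0\le g\le e^\Lambda$ and all real $\xi$,
\[
g\xi-g\log g+g\le p(\xi).
\]
Indeed, for $\xi\le\Lambda$ the left side is at most $e^\xi$, which is at most $p(\xi)$ by Taylor's theorem. For $\xi>\Lambda$ it is at most $e^\Lambda(1+\xi-\Lambda)$, while $p(\Lambda)\ge e^\Lambda$ and $p'\ge e^\Lambda$ on $[\Lambda,\infty)$.

Since $K$ is even, $\sum_{j<K}\xi^j/j!\le e^\xi$. Therefore, for $C$ large,
\[
\E[gY]\le\E[g\log g]-1+\E^*e^Y+C_1\theta Ve^{\Lambda-K}\le\E[g\log g]+\theta V/2.
\]
That is, $\theta\,\E[g\sum_jX_j]\le\E[g\log g]-\theta V/2$. If $\theta=1$ we are done. Otherwise $\theta V=K/C_1\ge2\Lambda\ge2\,\E[g\log g]$, so $\E[g\sum_jX_j]\le0\le\E[g\log g]$.
\end{proof}

Fix $\eta\in(0,1/10)$, and put $\lambda=1-\eta$, $\kappa=\eta^5/48$ and $\rho=d^{-3}$. On $[0,1]$ define $\psi(b)=-\log(1-\lambda b)$. Then $\lambda\le\psi'\le1/\eta$ and $\psi''=(\psi')^2$. Define the convex function $\varphi$ by $\varphi(0)=\varphi'(0)=0$, with $\varphi''=\eta/(6\kappa)$ on $[0,3\kappa]$ and $\varphi''=\eta/2$ on $(3\kappa,1]$. Then $0\le\varphi'\le\eta$, and $\varphi''\ge\eta/(2M)$ on $[0,M]$ for both $M=3\kappa$ and $M=1$.

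Our potential measures the conflict that remains between $y$ and $z$:
\[
\Psi(a,b)=a\psi(b)+b\varphi(a),\qquad\Psi_t=d\,\Eh\,\Psi\bigl(\Eh[y_u\mid\cE_t],\,\Eh[z_v\mid\cE_t]\bigr).
\]
The entropy spent by a nonnegative vertex function $f$ in step $t$ is $\Ent_t(f)=\E[f^{t+1}\log(f^{t+1}/f^t)]$.

\begin{proposition}\label{prop:step}
Let $d$ be large in terms of $\eta$. Let $y,z$ be vertex functions with values in $[\rho,1]$. Consider a step $t$ of a ladder at which $y^t\le M$, where $M\in\{3\kappa,1\}$. Then
\[
\Psi_t-\Psi_{t+1}\le\lambda^{-3}\Ent_t(y)+\frac{16M}{\eta^3}\Ent_t(z)+\frac{100\sqrt K}{\eta}\|\Delta_ty\|\,\|\Delta_tz\|.
\]
\end{proposition}

\begin{proof}
Use the notation~\eqref{eq:proj}. By (L1), $a_Q$ has conditional mean $a$ given $\cF_t(v)$, and $b_P$ has conditional mean $b$ given $\cF_t(u)$. Convexity of $\psi$ gives
\[
\Eh[a'\psi(b')]\ge\Eh[a'\psi(b_P)]+\Eh[a'\psi'(b_P)(b'-b_P)].
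\]
The first term equals $\Eh[a\psi(b)]+\Eh[y_u^{t+1}(\psi(b_P)-\psi(b))]$. In the second term write $a'=a+(a_Q-a)+(a'-a_Q)$. The part with $a$ vanishes, because $a\psi'(b_P)$ is $\cP_t$-measurable. The part with $a_Q-a$ equals $\Eh[z_v^{t+1}\psi'(b_P)(a_Q-a)]$, because $a_Q-a$ has mean zero given $\cP_t$. Treating $\Eh[b'\varphi(a')]$ symmetrically and adding, we obtain
\begin{equation}\label{eq:three}
\Psi_{t+1}-\Psi_t\ge d\,\Eh[y^{t+1}_uH]+d\,\Eh[z^{t+1}_vJ]+d\,\Eh\bigl[(\psi'(b_P)+\varphi'(a_Q))(a'-a_Q)(b'-b_P)\bigr],
\end{equation}
where
\[
H=\psi(b_P)-\psi(b)+\varphi'(a_Q)(b_P-b),\qquad J=\varphi(a_Q)-\varphi(a)+\psi'(b_P)(a_Q-a).
\]
Since $\psi'+\varphi'\le2/\eta$, property (L3) bounds the last term of~\eqref{eq:three} as required.

The first term of~\eqref{eq:three} is $\E[y_o^{t+1}\sum_{v\sim o}H_{ov}]$. Condition on $\cF_t(o)$. Then $b$ and $a_Q$ are fixed on every edge, and the $H_{ov}$ are $K$-wise independent by (L2). Write $-\lambda^3H=F(\xi)$ as a function of the centered variable $\xi=b_P-b$, so that $F(0)=0$. Using $\varphi'\le\eta\le\eta\psi'/\lambda$, and evaluating $\psi'$ at $b+\xi$,
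\[
F'^2+F''=\lambda^6(\psi'+\varphi'(a_Q))^2-\lambda^3\psi'^2\le-\eta\lambda^3\psi'^2.
\]
So $e^F$ is strongly concave and $F$ is Lipschitz, with constants depending only on $\eta$. Hence the variables $-\lambda^3H_{ov}$ satisfy the hypotheses of Lemma~\ref{lem:gibbs} with $\beta,c$ depending only on $\eta$. Apply the lemma with $g=y_o^{t+1}/y_o^t$ and $\Lambda=3\log d$. This is allowed for large $d$, because $K/\log d\to\infty$. Multiplying by $y_o^t$ and averaging gives $d\,\Eh[y_u^{t+1}H]\ge-\lambda^{-3}\Ent_t(y)$.

For the second term, use the symmetry of $\Eh$ to sum over the neighbors of $v$, and condition on $\cF_t(v)$. Let $\theta=\eta^3/(16M)$, and write $-\theta J=F(\xi)$ with $\xi=a_Q-a$. Both $a$ and $a_Q$ lie in $[0,M]$, since they are conditional expectations of $y_u^t$. On this range
\[
F'^2+F''\le\frac{4\theta^2}{\eta^2}-\frac{\theta\eta}{2M}=-\frac{\theta\eta}{4M}.
\]
Lemma~\ref{lem:gibbs} applies as before, now with $g=z_v^{t+1}/z_v^t$, and gives $d\,\Eh[z_v^{t+1}J]\ge-\theta^{-1}\Ent_t(z)$.
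\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\eta$ as above, and let $d$ be large in terms of $\eta$. Set $x_v$ to zero at vertices of degree less than $\lambda d$. This lowers $\E x$ by at most $e^{-\eta^2d/2}$. Let $\alpha=\E x$ after this change. We may assume $\alpha\ge1/d$. Let $\delta>0$ be a small parameter, which will tend to $0$ with $d$ and the algorithm fixed.

\emph{Early and late vertices.} Write $x^{(j)}=\E[x_o\mid\cG_j]$. Let $A_j$ be the event that $x^{(l)}\ge2\kappa$ for some $l\le j$, with $A_{-1}=\emptyset$. Since $x^{(R)}=x_o$, we have $\E[x\one_{A_R}]=\alpha$. Let $i$ be the least index with $\E[x\one_{A_i}]>\lambda\alpha$. Take a ladder for round $i$ from Proposition~\ref{prop:ladder}, with $\|x^T-x^{(i)}\|\le\delta$.

Put $\tau=-1$ on $A_{i-1}$. Otherwise let $\tau$ be the first $t$ with $x_o^t\ge\kappa$, or $\infty$ if there is none. The event $A_i\setminus\{\tau\le T\}$ has probability at most $\delta^2/\kappa^2$. So for small $\delta$ there is a least $t_*\in\{0,\dots,T\}$ with $\E[x\one_{\tau\le t_*}]>\lambda\alpha$. Define the late and early parts of the output by
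\[
y=x\one_{\tau\ge t_*},\qquad z=x\one_{\tau\le t_*}.
\]
Their means satisfy $\eta\alpha\le\bar y\le\alpha$ and $\lambda\alpha\le\bar z\le\alpha$. Both indicators are $\cF_T(o)$-measurable, so $y^T$ and $z^T$ are within $\delta$ of the conditional expectations of $y$ and $z$ given $\cG_i$.

For every other round, take a ladder from Proposition~\ref{prop:ladder} for the functions $y$ and $z$. Concatenated in order of rounds, the vertex $\sigma$-fields of all the ladders form one filtration. Call the steps before time $t_*$ of round $i$ the \emph{first phase}, and the remaining steps the \emph{second phase}.

At the start of each step of the first phase, the conditional expectation of $y$ is at most $2\kappa$. In round $i$ this holds because $y^t\le x^t\one_{\tau>t}\le\kappa$ for $t<t_*$. In earlier rounds it holds because $\E[y\mid\cG_{i-1}]\le x^{(i-1)}\one_{A_{i-1}^c}\le2\kappa$.

Entropies telescope, and $y,z$ take values in $\{0,1\}$. So, summing over all steps of all rounds,
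\[
\sum\Ent(y)\le\bar y\log\frac1{\bar y},\qquad\sum\Ent(z)\le\bar z\log\frac1{\bar z},\qquad\sum\|\Delta y\|\,\|\Delta z\|\le\alpha.
\]
The entropy that $z$ spends in the second phase is at most $\E[x^{t_*}\log(1/x^{t_*})\one_{\tau\le t_*}]$. On $\{\tau\le t_*\}$, the martingale of $x$ has reached a value of at least $\kappa$ by time $t_*$. Condition on the first time this happens, and use the concavity of $\xi\log(1/\xi)$. This bounds the second-phase entropy of $z$ by $\alpha\log(1/\kappa)$.

\emph{Summing the steps.} Apply Proposition~\ref{prop:step} to $\tilde y=(1-\rho)y+\rho$ and $\tilde z=(1-\rho)z+\rho$. Use $M=3\kappa$ in the first phase and $M=1$ in the second. Passing from $y,z$ to $\tilde y,\tilde z$ does not increase $\|\Delta_t\cdot\|$. By joint convexity of $(\xi,\zeta)\mapsto\xi\log(\xi/\zeta)$, it does not increase $\Ent_t$ either. Since $48\kappa/\eta^3=\eta^2$, the potential drops over all steps by at most
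\begin{equation}\label{eq:drop}
\lambda^{-3}\bar y\log\frac1{\bar y}+\eta^2\alpha\log\frac1{\lambda\alpha}+C_\eta\sqrt K\,\alpha,
\end{equation}
where $C_\eta$ denotes a constant depending only on $\eta$.

Next we connect consecutive ladders. Let $\Psi^{(j)}=d\,\Eh\,\Psi(\E[\tilde y_u\mid\cG_j],\E[\tilde z_v\mid\cG_j])$. At the top of the ladder for round $j$, property (L1) and Jensen's inequality give $\Psi_T\le d\,\Eh\,\Psi(\tilde y_u^T,\tilde z_v^T)$. As $\Psi$ is Lipschitz, this is at most $\Psi^{(j)}+o_\delta(1)$, where $o_\delta(1)\to0$ as $\delta\to0$. At the bottom of the ladder for round $j+1$, Proposition~\ref{prop:ladder} gives $\Psi_0\ge\Psi^{(j)}-o_\delta(1)$.

At the very beginning, $\cE_0$ is trivial. There $\Eh\tilde y_u\ge\E[y_o\deg o]/d\ge\lambda\bar y$, and similarly $\Eh\tilde z_v\ge\lambda\bar z$. Since $\psi(b)\ge\lambda b$, the initial potential is at least $\lambda^3d\,\bar y\bar z$. At the very end, $y_uz_v=0$ on every edge, so $\tilde y_u\tilde z_v\le3\rho$. Since $\Psi(a,b)\le2ab/\eta$, we get $\Psi^{(R)}\le6d\rho/\eta\le6\alpha/\eta$.

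Combining these facts with~\eqref{eq:drop},
\[
\lambda^3d\,\bar y\bar z\le\lambda^{-3}\bar y\log\frac1{\bar y}+\eta^2\alpha\log\frac1{\lambda\alpha}+C_\eta\sqrt K\,\alpha+o_\delta(1).
\]
Divide by $\bar y\ge\eta\alpha$, use $\bar z\ge\lambda\alpha$ and $\alpha\ge1/d$, and let $\delta\to0$. We obtain
\[
\lambda^4d\alpha\le(\lambda^{-3}+\eta)\log d+C_\eta(\log d)^{3/4}.
\]
No parameter of the algorithm appears in this bound. Choose $\eta$ small in terms of $\eps$, and then $d^*$ large in terms of $\eta$. The original output then satisfies $\E x_o\le(1+\eps/2)\log d/d$ for $d\ge d^*$. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\section{Proofs of Achievability and Separation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use~\cite[Theorem~4.1]{RV}, in the form quoted in~\cite{Wei}. For every $\eps>0$ and all large $d$, there is a rule of finite radius on $\mathrm{PGW}(d)$ with independent uniform seeds that almost surely selects an independent set, and selects the root with probability at least $(1-\eps/2)\log d/d$. This is an algebraic algorithm with $R=0$. Now apply Lemma~\ref{lem:limit}.
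\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Let there be $N$ variables and $m$ equations, written $Hx=b$. For $d$ large in terms of $k$, we have $N/20\le m\le N/4$ with probability $1-o(1)$. Given $N$ and $m$, the rows of $H$ are independent uniform vectors of weight $k$. We regard the bits of $b$ as separate components of the seeds.

(a) For $\zeta\in\FF_2^N$ put $\mu_\zeta=1-2|\zeta|/N$, where $|\zeta|$ is the Hamming weight. A random row is orthogonal to $\zeta$ with probability $\frac12(1+\mu_\zeta^k+O(1/N))$. For $k\ge2$, the expected size of the left kernel of $H$ is therefore
\[
2^{m-N}\,\E|\ker H|\le O(1)\cdot2^{-N}\sum_\zeta e^{m\mu_\zeta^2}=O(1).
\]
So removing $o(n)$ equations in expectation makes the system independent. The algorithm that writes this system and outputs the sampled solution is nondegenerate. It violates only equations that were removed or discarded.

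(b) This is the usual OGP argument of~\cite{GS}. Let $h$ be the binary entropy in bits. Choose $\beta>0$ and $\delta_0\in(0,0.02)$ with $20h(2\beta)+h(2\delta_0)<0.1$. Suppose a local algorithm violates a limiting fraction less than $\delta_0$ of the equations. Flip each bit of $b$ independently with probability $t\le0.05$, call the flip pattern $e_t$, and let $\zeta_t$ be the difference between the two outputs. Both inputs have the same law. So with probability $1-o(1)$, the vector $H\zeta_t$ is within distance $2\delta_0m$ of $e_t$. By locality, $|\zeta_t|/N$ converges in probability to a continuous function $p(t)$ with $p(0)=0$.

At most $2^{0.1m}$ vectors lie within distance $2\delta_0m$ of $H\zeta$ for some $\zeta$ with $|\zeta|\le2\beta N$. Each typical value of $e_{0.05}$ has probability at most $2^{-0.28m}$, independently of $H$. Hence $p(0.05)\ge2\beta$, and $p(t)=\beta$ for some $t\le0.05$. For this $t$, with probability $1-o(1)$, we have $\beta N/2\le|\zeta_t|\le2\beta N$ and $|H\zeta_t|\le0.1m$.

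However, take $k$ large in terms of $\beta$. A fixed $\zeta$ with weight in this range then has odd inner product with each row independently, with probability at least $0.49$. By Hoeffding's inequality, $|H\zeta|\le0.1m$ has probability at most $2^{-0.4m}$. There are at most $2^{0.1m}$ such $\zeta$, so a union bound gives a contradiction.
\end{proof}

\end{document}
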